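\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{thm}{{\sc Theorem}}

\newcommand{\qed}{\hspace*{\fill} Q.E.D.}

\title{Matsushita's theorem on Lagrangian fibrations
       without the Fujiki relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

In this note, we deduce Matsushita's theorem
\cite[Theorem 1]{addendum}, including the dimension of the fibres,
from Hodge symmetry, Stokes' theorem and linear algebra.
A simply connected compact K\"{a}hler manifold $X$ is called
{\it irreducible symplectic} if $H^{0}(X,\Omega_{X}^{2})={\mathbb C}\omega$
with $\omega$ nondegenerate at every point.

\begin{thm}[Matsushita]
 Suppose that $f:X\to B$ is a surjective morphism from an irreducible
 symplectic manifold of dimension $2n$ to a projective variety, and that
 $0<\dim B<2n$. Then a general fibre $F$ of $f$ is Lagrangian:
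 $\dim F=n$ and $\omega|_{F}=0$.
\end{thm}

\noindent
{\sc Remark. \quad}
Matsushita obtains $\dim F=n$ in \cite{matsu} and $\omega|_{F}=0$ in
\cite{addendum}, each time by comparing coefficients in the Fujiki relation
$\int_{X}\alpha^{2n}=a_{0}q_{X}(\alpha)^{n}$ \cite[Theorem 4.7]{fujiki}.
The later proofs known to us, such as \cite[\S\S 1.2, 1.4]{hm} and
\cite[Theorem 2.8]{kl}, also rest on this relation. Its usual proofs require
either the unobstructedness of deformations and the local Torelli theorem,
or Yau's Ricci-flat metrics. We use none of these results.
Instead we write down two explicit $(0,2)$-forms: the $n$-th power of one
is identically zero, and the other vanishes on the fibres.

\vspace{3mm}
\noindent
{\sc Remark. \quad}
Several ingredients are borrowed. The integral over $F$ in Step 3 is the one
used in \cite{addendum}. Up to a positive factor, the number $c_{D}$ in Step 1
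is the value $q_{X}(D,H)$ of Beauville's form \cite{beauville}, whose
nonnegativity on semipositive forms is well known. The class of the form
$\gamma_{D}$ comes from the familiar contraction
$H^{1}(T_{X})\otimes H^{1}(\Omega_{X}^{1})\to H^{2}({\cal O}_{X})$.
Verbitsky \cite{verbitsky} uses positivity to turn cohomological identities
for a semipositive form into pointwise ones, as we do in Step 2,
but he takes those identities from the Fujiki relation.

\vspace{3mm}
\noindent
{\sc Remark. \quad}
The argument also covers singular fibres. By Lelong \cite{lelong}, smooth
forms on $X$ are integrable over the smooth locus of a compact irreducible
analytic subset, and exact forms have integral zero. With this version of
Stokes' theorem, Step 3 applies unchanged to any irreducible component of any
fibre, since such a component has dimension at least $2n-\dim B$.
Hence all these components are Lagrangian and $f$ is equidimensional.
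Matsushita \cite{equi} derives this from the torsion-freeness theorem of
Koll\'{a}r and Saito, by a method which also allows noncompact $X$.

\vspace{5mm}
\noindent
{\sc Proof of Theorem. \quad}
On a compact K\"{a}hler manifold, holomorphic forms are closed, and
conjugation maps $H^{0}(X,\Omega_{X}^{2})$ onto the Dolbeault group
$H^{0,2}_{\bar{\partial}}(X)$ \cite[Chapter 6]{voisin}. Thus
$H^{0,2}_{\bar{\partial}}(X)$ is spanned by $\bar{\omega}$.
We scale $\omega$ so that the volume form
$\omega^{n}\wedge\bar{\omega}^{n}$ has integral $1$.

Embed $B$ in ${\mathbb P}^{N}$. Let $A$ be a K\"{a}hler form on $X$, and let
$H$ be the pull-back to $X$ of the Fubini--Study form. At a point $x\in X$,
write
$$
 A=i\sum_{j}a_{j}\wedge\bar{a}_{j},\qquad
 H=i\sum_{k}h_{k}\wedge\bar{h}_{k},
$$
where the $a_{j}$ form a basis of the holomorphic cotangent space
$T_{x}^{*}X$, and the $h_{k}$ are the pull-backs of a unitary basis of
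$T_{f(x)}^{*}{\mathbb P}^{N}$. The $h_{k}$ restrict to zero on the fibre
through $x$. Their span $W_{x}$ has dimension at most $\dim B$, with
equality for general $x$. Finally, define a skew form $\{\ ,\ \}$ on
$T_{x}^{*}X$ by
$$
 u\wedge v\wedge\omega^{n-1}=\{u,v\}\,\omega^{n}.
$$
In a symplectic basis one sees that it is $1/n$ times the form dual to
$\omega$, so it is nondegenerate.

\vspace{3mm}
\noindent
{\sc Step 1. \quad} {\it Two $(0,2)$-forms.}
Let $D$ be $A$ or $H$, and accordingly let $u_{j}$ be $a_{j}$ or $h_{j}$.
Since $\omega^{n}$ is holomorphic and nowhere zero, multiplication by
$\omega^{n}$ is an isomorphism from smooth $(0,q)$-forms to smooth
$(2n,q)$-forms which commutes with $\bar{\partial}$. Hence the equation
$$
 \gamma_{D}\wedge\omega^{n}=D\wedge H\wedge\omega^{n-1}
$$
defines a $\bar{\partial}$-closed $(0,2)$-form $\gamma_{D}$ on $X$.
It is $\bar{\partial}$-cohomologous to $c_{D}\bar{\omega}$ for some constant
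$c_{D}$. By Stokes' theorem, we may therefore replace $\gamma_{D}$ by
$c_{D}\bar{\omega}$ whenever we integrate a product of
$\bar{\partial}$-closed forms over $X$ or over a compact complex submanifold.

At $x$ we have
$D\wedge H=\sum_{j,k}u_{j}\wedge h_{k}\wedge\bar{u}_{j}\wedge\bar{h}_{k}$,
and so
\begin{equation}\label{form}
 \gamma_{D}=\sum_{j,k}\{u_{j},h_{k}\}\,\bar{u}_{j}\wedge\bar{h}_{k}.
\end{equation}
Since $\bar{u}\wedge\bar{v}\wedge\bar{\omega}^{n-1}
=\overline{\{u,v\}}\,\bar{\omega}^{n}$, it follows that
$\gamma_{D}\wedge\bar{\omega}^{n-1}
=\sum_{j,k}|\{u_{j},h_{k}\}|^{2}\,\bar{\omega}^{n}$.
In particular this sum of squares is a smooth function on $X$, and
\begin{equation}\label{squares}
 c_{D}=\int_{X}\gamma_{D}\wedge\bar{\omega}^{n-1}\wedge\omega^{n}
 =\int_{X}\sum_{j,k}|\{u_{j},h_{k}\}|^{2}\;\omega^{n}\wedge\bar{\omega}^{n}.
\end{equation}

\vspace{3mm}
\noindent
{\sc Step 2. \quad} {\it $\dim B\le n$.}
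Take $D=H$. By (\ref{form}), the value of $\gamma_{H}$ at $x$ lies in
$\bigwedge^{2}\overline{W}_{x}$. As $\dim W_{x}<2n$, the form
$\gamma_{H}^{n}$ vanishes identically. Hence
$$
 c_{H}^{n}=\int_{X}\gamma_{H}^{n}\wedge\omega^{n}=0.
$$
Now (\ref{squares}) gives $\{h_{j},h_{k}\}=0$ for all $j,k$ at every point.
Thus $W_{x}$ is isotropic for a nondegenerate skew form on a space of
dimension $2n$, and $\dim W_{x}\le n$. For general $x$ this reads
$\dim B\le n$.

\vspace{3mm}
\noindent
{\sc Step 3. \quad} {\it $F$ is Lagrangian.}
Take $D=A$. As $\dim B>0$, some $h_{k}$ is nonzero at a general point.
There some $\{a_{j},h_{k}\}$ is nonzero, because the $a_{j}$ form a basis.
Hence $c_{A}>0$ by (\ref{squares}). On the other hand $\gamma_{A}|_{F}=0$,
because every term of (\ref{form}) has a factor $\bar{h}_{k}$.

The general fibre $F$ is a compact submanifold of dimension $d=2n-\dim B$,
and $d\ge n$ by Step 2. If $d=1$, then $\omega|_{F}=0$ trivially.
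If $d\ge 2$, then
$$
 c_{A}\int_{F}\omega\wedge\bar{\omega}\wedge A^{d-2}
 =\int_{F}\omega\wedge\gamma_{A}\wedge A^{d-2}=0.
$$
At a point of $F$, write $A|_{F}=i\sum_{j=1}^{d}e_{j}\wedge\bar{e}_{j}$ and
$\omega|_{F}=\sum_{j<k}w_{jk}\,e_{j}\wedge e_{k}$. The integrand on the left
is then $\frac{1}{d(d-1)}\sum_{j<k}|w_{jk}|^{2}A^{d}$, so again
$\omega|_{F}=0$. Since $\omega$ is nondegenerate, this forces $d\le n$.
Therefore $d=n$ and $F$ is Lagrangian.
\qed

\begin{thebibliography}{99}
\bibitem{beauville} A.~Beauville,
 {\it Vari\'{e}t\'{e}s k\"{a}hleriennes dont la premi\`{e}re classe de Chern
 est nulle}, J. Diff. Geom., {\bf 18} (1983), 755--782.
\bibitem{fujiki} A.~Fujiki,
 {\it On the de Rham cohomology group of a compact K\"{a}hler symplectic
 manifold}, Adv. Stud. Pure Math., {\bf 10} (1987), 105--165.
\bibitem{hm} D.~Huybrechts and M.~Mauri,
 {\it Lagrangian fibrations}, Milan J. Math., {\bf 90} (2022);
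 arXiv:2108.10193.
\bibitem{kl} L.~Kamenova and C.~Lehn,
 {\it Non-hyperbolicity of holomorphic symplectic varieties},
 \'{E}pijournal G\'{e}om. Alg\'{e}brique, {\bf 9} (2025), Article 22;
 arXiv:2212.11411.
\bibitem{lelong} P.~Lelong,
 {\it Int\'{e}gration sur un ensemble analytique complexe},
 Bull. Soc. Math. France, {\bf 85} (1957), 239--262.
\bibitem{matsu} D.~Matsushita,
 {\it On fibre space structures of a projective irreducible symplectic
 manifold}, Topology, {\bf 38} (1999); arXiv:alg-geom/9709033.
\bibitem{addendum} D.~Matsushita,
 {\it Addendum to: On fibre space structures of a projective irreducible
 symplectic manifold}, Topology, {\bf 40} (2001); arXiv:math/9903045.
\bibitem{equi} D.~Matsushita,
 {\it Equidimensionality of Lagrangian fibrations on holomorphic symplectic
 manifolds}, Math. Res. Lett., {\bf 7} (2000); arXiv:math/9911166.
\bibitem{verbitsky} M.~Verbitsky,
 {\it Degenerate twistor spaces for hyperk\"{a}hler manifolds},
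 J. Geom. Phys., {\bf 91} (2015); arXiv:1311.5073.
\bibitem{voisin} C.~Voisin,
 {\it Hodge Theory and Complex Algebraic Geometry I},
 Cambridge University Press, 2002.
\end{thebibliography}
\end{document}
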